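\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ot}{\otimes^{\mathbb{L}}}
\newcommand{\bX}{\overline{X}}
\newcommand{\brho}{\overline{\rho}}
\newcommand{\Sq}{\mathrm{Sq}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\colim}{colim}

\title{A short proof of the existence of periodic families in the homology of $\GL_n(\F_2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wang found infinite families of non-zero classes in $H_d(\GL_n(\F_2);\F_2)$ on lines of slope $\frac23$. We give a short proof of this theorem by classical homological algebra. A single Stiefel--Whitney class shows that the cohomology of the bar construction on $\bigoplus_n C_*(\GL_n(\F_2);\F_2)$ contains the Hopf algebra $A(1)$. It is therefore free over $A(1)$, and a change-of-rings sequence produces all the families at once. The same argument proves homological stability of slope $\frac23$ with $\F_2$ coefficients, and its optimality, for $\GL_n(\F_2)$, $\GL_n(\Z)$ and $\Aut(F_n)$.
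\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The mod $2$ homology of $\GL_n(\F_2)$ is entirely unstable: Quillen \cite{Qui72} proved that every class of positive degree dies as $n\to\infty$. Galatius, Kupers and Randal-Williams \cite[Theorem B]{GKRW18b} bounded how late this can happen, by showing that $H_d(\GL_n(\F_2),\GL_{n-1}(\F_2);\F_2)=0$ for $d<\frac23(n-1)$. The following theorem of Wang shows that their slope is the best possible. Our purpose is to give a simpler proof of it.

\begin{thm}[{\cite[Theorem 1.1]{Wan26}; see \S\ref{sec:families}}]\label{thm:main}
For each $i\geqslant0$ there exist non-zero classes
\begin{align*}
u_{i0}&\in H_{8i+1}(\GL_{12i+2}(\F_2);\F_2), &
u_{i1}&\in H_{8i+2}(\GL_{12i+4}(\F_2);\F_2),\\
u_{i2}&\in H_{8i+3}(\GL_{12i+6}(\F_2);\F_2), &
s_{i+1}&\in H_{8i+7}(\GL_{12i+11}(\F_2);\F_2).
\end{align*}
Here $u_{00}$ is the class of $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and $u_{i1}=u_{00}u_{i0}$ and $u_{i2}=u_{00}^2u_{i0}$ for the product given by block sum.
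\end{thm}

The classes are boundaries of relative classes. Let $A(1)$ be the subalgebra of the Steenrod algebra generated by $\Sq^1$ and $\Sq^2$, and let $M$ be its quotient with basis $1,\Sq^1$. Following Wang, we detect the relative classes by a map
\[
\brho\colon H_d(\GL_n(\F_2),\GL_{n-1}(\F_2);\F_2)\longrightarrow\Ext_{A(1)}^{n-d,n}(M,\F_2),
\]
whose target is periodic with period $(12,8)$. There are two things to do: construct $\brho$, and show that it is surjective.

In \cite{Wan26}, the first is done by computing the homology of $\GL_n(\F_2)$ for $n\leqslant6$ in low degrees, with its Dyer--Lashof operations and with the help of a computer. This gives the beginning of an $\mathbb{E}_\infty$-cell structure, and then a calculus for cell attachments gives Randal-Williams's stability Hopf algebra \cite{RW25} in a range. The second is done by constructing a periodic self-map, through a spectral sequence calculation for a filtered $\mathbb{E}_\infty$-algebra, and iterating it.

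We replace both steps. For the first, we derive the Adem relation $\Sq^2\Sq^2=\Sq^1\Sq^2\Sq^1$ in the dual bar construction directly from one class in $H^2(\GL_4(\F_2);\F_2)$. For the second, we construct no classes at all. The target of $\brho$ lies in the region $3d-2n\leqslant0$, whereas the Milnor--Moore freeness theorem confines the cokernel of $\brho$ to the region $3d-2n\geqslant1$. So the cokernel is zero. The induction which shows this also reproves the vanishing line of \cite{GKRW18b}.

Besides standard homological algebra, including the cohomology of $A(1)$, the proof quotes two theorems: Quillen's vanishing theorem, and Charney's theorem on the split building \cite{Cha80}. Both are also used in \cite{Wan26}. It uses no result of \cite{Wan26}, \cite{RW25} or \cite{GKRW18b}, but it owes several ideas to earlier work. The choice of $A(1)$, and the torsion argument which passes from relative to absolute classes, are Wang's. The stability Hopf algebra, the map to its cohomology, and the transfer of vanishing lines along maps of Hopf algebras are due to Randal-Williams \cite{RW25}. The relation between bar constructions and split buildings comes from \cite{Hep20} and \cite{GKRW18a}, and the Stiefel--Whitney class from \cite[Lemma 6.3]{GKRW18b}. The change-of-rings argument is modelled on Adams's vanishing and approximation theorems for the Steenrod algebra \cite{Ada66}.

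The other theorems in Wang's introduction follow with little extra work. They are not needed for Theorem \ref{thm:main}.

\begin{thm}[\S\ref{sec:selfmap}]\label{thm:selfmap}
The groups $H_d(\GL_n(\F_2),\GL_{n-1}(\F_2);\F_2)$ have an endomorphism $\varphi_*$ which raises $(n,d)$ by $(12,8)$. For $j=0,1,2$ there are classes in bidegrees $(2j,j)$ and $(2j+3,j+2)$ which no power of $\varphi_*$ annihilates.
\end{thm}

\begin{thm}[\S\ref{sec:other}]\label{thm:other}
Let $\Gamma_n$ be $\Aut(F_n)$, or $\GL_n(\Lambda)$ for a ring $\Lambda$ with a homomorphism to $\F_2$.
\begin{enumerate}[(i)]
\item $H_{8i}(\Gamma_{12i},\Gamma_{12i-1};\F_2)\neq0$ for all $i\geqslant1$. In particular there is no stability of slope $>\frac23$.
\item If $\Gamma_n$ is $\Aut(F_n)$ or $\GL_n(\Z)$, then $H_d(\Gamma_n,\Gamma_{n-1};\F_2)=0$ for $d<\frac23(n-1)$.
\end{enumerate}
\end{thm}

Wang bounds the slope for $\Aut(F_n)$ and for Dedekind domains $\Lambda$. Part (ii) is due to Kupers, Miller and Patzt \cite{KMP22} for $\GL_n(\Z)$, and to Wang for $\Aut(F_n)$.

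\subsection{Outline}
In \S\ref{sec:low} we prove the two facts about small general linear groups that the main argument needs. In \S\ref{sec:background} we express the homology of the $\GL_n(\F_2)$ as $\Ext$ over a dg algebra $E$, show that $H(E)$ is a Hopf algebra, and recall the cohomology of $A(1)$. The heart of the paper is \S\ref{sec:detection}, where we embed $A(1)$ in $H(E)$ and deduce that $\brho$ exists and is surjective. We read off the periodic families in \S\ref{sec:applications}, and treat the other groups in \S\ref{sec:other}.

\emph{Throughout, $k=\F_2$, $G_n=\GL_n(\F_2)$, and all (co)homology has coefficients in $k$.}

\section{Low degree computations: $\GL_n(\F_2)$ for $n\leqslant4$}\label{sec:low}

The group $G_1$ is trivial and $G_2\cong\Sigma_3$. The sign character $x\colon G_2\to k$ is the only non-zero element of $H^1(G_2)$. It is non-zero on $\tau=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and on the elementary matrix $e_{12}$. We regard $G_l\times G_m$ as a subgroup of $G_{l+m}$ by block sum.

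\begin{lem}\label{lem:low}\leavevmode
\begin{enumerate}[(i)]
\item $H^1(G_3)=0$.
\item There is a class $w\in H^2(G_4)$ which restricts to zero on $G_1\times G_3$ and on $G_3\times G_1$, and to $x\otimes x$ on $G_2\times G_2$.
\end{enumerate}
\end{lem}

\begin{proof}
The group $G_3$ is generated by the elementary matrices $e_{ij}=[e_{il},e_{lj}]$, which gives (i).

For (ii), let $\pi_n$ be the real permutation representation of $G_n$ on the set $\F_2^n$, and put $w=w_2(\pi_4)$. The restriction of $\pi_{l+m}$ to $G_l\times G_m$ is $\pi_l\boxtimes\pi_m$. So on either copy of $G_3$ the class $w$ restricts to $w_2(\pi_3\oplus\pi_3)=w_1(\pi_3)^2$, which is zero by (i).

The cohomology of $G_2\times G_2$ is detected on its Sylow subgroup $\langle\tau\rangle\times\langle\tau\rangle$. On $\langle\tau\rangle$, the representation $\pi_2$ is the sum of three trivial representations and one sign representation. Writing $x_1=x\otimes1$ and $x_2=1\otimes x$, the total Stiefel--Whitney class of $\pi_2\boxtimes\pi_2$ on the Sylow subgroup is therefore
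\[
(1+x_1)^3(1+x_2)^3(1+x_1+x_2).
\]
Its term of degree two is $(x_1^2+x_1x_2+x_2^2)+(x_1+x_2)^2=x_1x_2$.
\end{proof}

\section{Background}\label{sec:background}

We begin with the two theorems on general linear groups that we quote. The rest of the section is standard, and we include proofs in the form that we need.

\begin{thm}[{Quillen \cite[\S11]{Qui72}}]\label{thm:quillen}
For $d>0$ we have $\colim_nH_d(G_n)=0$.
\end{thm}

\begin{thm}[{Charney \cite[Theorem 1.1]{Cha80}}]\label{thm:charney}
Let $\Lambda$ be a field or $\Z$, and let $n\geqslant2$. Consider the pairs $(P,Q)$ of non-zero submodules with $P\oplus Q=\Lambda^n$, where $(P,Q)\leqslant(P',Q')$ if $P\subseteq P'$ and $Q\supseteq Q'$. This poset is $(n-3)$-connected.
\end{thm}

\subsection{Conventions}
Vector spaces are bigraded by a \emph{weight} $n\geqslant0$ and a \emph{degree} $d$. Differentials preserve the weight. We write $(-)^\vee$ for the bigraded dual and $(-)_+$ for the part of positive weight. An algebra is \emph{connected} if its part of weight zero is $k$. The \emph{height} of the bidegree $(n,d)$ is $3d-2n$; heights add under tensor products.

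Let $D$ be a connected dg algebra whose differential raises degree. For a right dg module $N$ and a left dg module $L$, let
\[
N\ot_DL=\bigoplus_{p\geqslant0}N\otimes D_+^{\otimes p}\otimes L
\]
be the two-sided bar construction, in which the degree of the $p$th summand is lowered by $p$. Only finitely many $p$ occur in each weight, so this construction preserves quasi-isomorphisms in all three variables. Its cohomology is $\Tor^D(N,L)$, and $\Ext_D(L,k)=\Tor^D(k,L)^\vee$. Deconcatenation gives the usual algebra structure on $\Ext_D(k,k)$ and its action on $\Ext_D(L,k)$. These are natural in $D$ and $L$.

\subsection{The dual bar construction}
Let $R=\bigoplus_{n\geqslant0}C_*(G_n)$, where $C_*$ denotes normalised chains and $n$ is the weight. The shuffle map and block sum make $R$ a connected dg algebra. Let $\sigma$ be the generator of $C_0(G_1)$, and let $R/\sigma$ be the mapping cone of right multiplication by $\sigma$. Then $H_{n,d}(R)=H_d(G_n)$ and $H_{n,d}(R/\sigma)=H_d(G_n,G_{n-1})$, and there is a long exact sequence of left $H(R)$-modules
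\begin{equation}\label{eq:les}
\cdots\to H_{n-1,d}(R)\xrightarrow{\ \sigma\ }H_{n,d}(R)\xrightarrow{\ q\ }H_{n,d}(R/\sigma)\xrightarrow{\ \partial\ }H_{n-1,d-1}(R)\to\cdots.
\end{equation}

Let $BR$ be the reduced bar construction of $R$, and let $E=(BR)^\vee$ be the dual dg algebra. Explicitly, $E$ is the tensor algebra spanned by the words
\[
[c_1|\cdots|c_p],\qquad c_j\in C^{d_j}(G_{n_j}),\quad n_j\geqslant1.
\]
Such a word has \emph{length} $p$, weight $\sum n_j$ and degree $p+\sum d_j$. The differential is a sum of two derivations, $\delta=\delta_0+\delta_1$. The first applies the coboundary to a letter, and preserves length. The second raises length by one: for $c\in C^*(G_n)$, the element $\delta_1[c]$ is the sum of the restrictions of $c$ to $C^*(G_l)\otimes C^*(G_{n-l})$ for $0<l<n$.

Let $M$ be the quotient algebra of $E$ dual to the subcoalgebra of $BR$ spanned by the empty word and $[\sigma]$. It is an exterior algebra on one generator of bidegree $(1,1)$, and there is an extension of left $E$-modules
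\begin{equation}\label{eq:M}
0\to M_+\to M\to k\to0
\end{equation}
in which $M_+$ is a shifted copy of $k$.

\begin{lem}\label{lem:koszul}
There are isomorphisms $\Ext_E(k,k)\cong H(R)$ and $\Ext_E(M,k)\cong H(R/\sigma)$. They respect products, and identify the long exact sequence induced by \eqref{eq:M} with \eqref{eq:les}.
\end{lem}

\begin{proof}
Since $R$ is finite-dimensional in each bidegree, $(k\ot_Ek)^\vee$ is the cobar construction $\Omega BR$, and $(k\ot_EM)^\vee$ is the mapping cone of right multiplication by its generator $[\sigma]$. The counit $\Omega BR\to R$ sends this generator to $\sigma$, and is a quasi-isomorphism of dg algebras \cite[\S2.3]{LV12}.
\end{proof}

\subsection{The Hopf algebra $\cH$}
Put $\cH=H(E)$. Write $1_n$ for the generator of $C^0(G_n)$. Let $t_1\in\cH^{1,1}$ and $t_2\in\cH^{2,2}$ be the classes of the cocycles $[1_1]$ and $[x]$.

\begin{prop}\label{prop:hopf}\leavevmode
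\begin{enumerate}[(i)]
\item The algebra $\cH$ has a coproduct $\psi$ which makes it a connected bigraded Hopf algebra.
\item $\cH^{n,d}=0$ for $d<n$.
\item $\cH^{1,1}=kt_1$ and $\cH^{2,2}=kt_2$. Moreover $t_1^2=0$, the class $t_1$ is primitive, and
\[\psi(t_2)=t_2\otimes1+t_1\otimes t_1+1\otimes t_2.\]
\end{enumerate}
\end{prop}

The diagonal part $\bigoplus_n\cH^{n,n}$ is the dual of the stability Hopf algebra of \cite{RW25}. We shall use the whole of $\cH$.

\begin{proof}
(i) Consider functors from the groupoid of finite-dimensional $k$-vector spaces to non-negatively graded chain complexes. They form a symmetric monoidal category under
\[
(K\otimes L)(V)=\bigoplus_{V=V'\oplus V''}K(V')\otimes L(V'').
\]
Put $\Phi(K)=\bigoplus_nC_*(G_n;K(k^n))$. The shuffle map and block sum give natural, associative maps $\Phi(K)\otimes\Phi(L)\to\Phi(K\otimes L)$. These are quasi-isomorphisms, by the Eilenberg--Zilber theorem and Shapiro's lemma. On homology they commute with the symmetries, because conjugation acts trivially on group homology. So the functor $H\Phi$ is strong symmetric monoidal, and it preserves bialgebras.

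The constant functor $\underline{k}$ is a commutative algebra, and $\Phi(\underline{k})=R$. Let $S$ be the reduced bar construction of $\underline{k}$. In degree $p$, the complex $S(V)$ has as a basis the ordered decompositions $V=V_1\oplus\cdots\oplus V_p$ into non-zero subspaces. Its differential is the sum of all ways of merging two neighbouring summands. Like the bar construction of any commutative algebra, $S$ is a bialgebra under shuffles and deconcatenation. Hence $H\Phi(S)$ is a connected bialgebra, and so a Hopf algebra. The quasi-isomorphisms $R_+^{\otimes p}\to\Phi(\underline{k}_+^{\otimes p})$ assemble into a quasi-isomorphism $BR\to\Phi(S)$ which is compatible with deconcatenation. Thus $\cH\cong H\Phi(S)^\vee$ as algebras, which proves (i).

(ii) For $n\leqslant1$, the complex $S(k^n)$ is $k$ in degree $n$. For $n\geqslant2$, it is the augmented chain complex of the poset in Theorem \ref{thm:charney}, shifted up by two. So $S(k^n)$ has no homology below degree $n$, and neither does $C_*(G_n;S(k^n))$.

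(iii) The claims about $\cH^{1,1}$ and $\psi(t_1)$ are clear. In bidegree $(2,2)$ the cocycles are spanned by $[x]$ and $[1_1|1_1]$, and the coboundaries by $\delta[1_2]=[1_1|1_1]$. So $\cH^{2,2}=kt_2$ and $t_1^2=0$. The formula for $\psi(t_2)$ now says that the generator of $H\Phi(S)_{1,1}$ has non-zero square. The complex $S(k^2)$ is the augmentation $k[G_2]\to k$, placed in degrees $2$ and $1$. If $I$ is its kernel, then
\[
H\Phi(S)_{2,2}=H_0(G_2;I)=I/I^2\cong H_1(G_2).
\]
The square in question is the sum of the two orderings of the coordinate axes, that is, $1+\tau\in I$. It corresponds to the class of $\tau$ in $H_1(G_2)$, which is non-zero.
\end{proof}

\subsection{The cohomology of $A(1)$}
Write $A=A(1)$. This Hopf algebra is generated by $\Sq^1$ and $\Sq^2$, subject to the relations
\[
\Sq^1\Sq^1=0,\qquad\Sq^2\Sq^2=\Sq^1\Sq^2\Sq^1.
\]
Its coproduct is given by the Cartan formula, and its primitives are spanned by $\Sq^1$ and $Q_1=\Sq^1\Sq^2+\Sq^2\Sq^1$. We give $\Sq^i$ the bidegree $(i,i)$, so that the classical group $\Ext_A^{s,t}$ has bidegree $(t,t-s)$. We identify $M$ with the quotient of $A$ with basis $1,\Sq^1$. It is classical \cite[Theorem 3.1.25]{Rav86} that
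\begin{equation}\label{eq:X}
X:=\Ext_A(k,k)=k[h_0,h_1,a,y]/(h_0h_1,\ h_1^3,\ h_1a,\ a^2+h_0^2y),
\end{equation}
where $h_0,h_1,a,y$ have bidegrees $(1,0),(2,1),(7,4),(12,8)$. Put $\bX=\Ext_A(M,k)$. The extension \eqref{eq:M} gives a long exact sequence
\begin{equation}\label{eq:lesA}
\cdots\to X_{n-1,d}\xrightarrow{\ h_0\ }X_{n,d}\xrightarrow{\ q\ }\bX_{n,d}\xrightarrow{\ \partial\ }X_{n-1,d-1}\to\cdots.
\end{equation}
Let $z\in\bX_{3,2}$ be the class with $\partial z=h_1$. The next lemma is the familiar ``lightning flash''.

\begin{lem}\label{lem:flash}
The $k[y]$-module $\bX$ is free on the following six classes.
\[
\begin{array}{c|cccccc}
\text{class}&q(1)&h_1q(1)&h_1^2q(1)&z&h_1z&h_1^2z\\\hline
\text{bidegree}&(0,0)&(2,1)&(4,2)&(3,2)&(5,3)&(7,4)\\
\text{height}&0&-1&-2&0&-1&-2
\end{array}
\]
Since $y$ has height $0$, all of $\bX$ lies in heights $-2$, $-1$ and $0$.
\end{lem}

\begin{proof}
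By \eqref{eq:X}, the cokernel of $h_0$ is free over $k[y]$ on $1,h_1,h_1^2,a$, and its kernel is free on $h_1,h_1^2$. So we only need to see that $q(a)=h_1^2z$. Let $C$ be the two-dimensional $A$-module which represents $h_1$. By the Cartan formula $C\otimes M\cong A/AQ_1$, so $\Ext_A(C\otimes M,k)\cong\Ext_{k[Q_1]/(Q_1^2)}(k,k)$ lies in height $0$. The exact sequence
\[\bX\xrightarrow{\ h_1\ }\bX\longrightarrow\Ext_A(C\otimes M,k)\]
then shows that every class of non-zero height is divisible by $h_1$. Applying this twice, $q(a)$ is $h_1^2$ times an element of $\bX_{3,2}=kz$.
\end{proof}

\section{Constructing the detection map}\label{sec:detection}

This section proves the following theorem.

\begin{thm}\label{thm:detect}
There is an algebra map $\rho\colon H(R)\to X$ with $\rho(\sigma)=h_0$, and a $\rho$-linear map $\brho\colon H(R/\sigma)\to\bX$, which together map \eqref{eq:les} to \eqref{eq:lesA}. Moreover:
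\begin{enumerate}[(i)]
\item $H(R/\sigma)$ lies in heights $\geqslant-2$; that is, $H_d(G_n,G_{n-1})=0$ for $d<\frac23(n-1)$.
\item $\brho$ is surjective.
\end{enumerate}
\end{thm}

\subsection{The map $A(1)\to\cH$}

\begin{prop}\label{prop:embed}
There is an injective map of Hopf algebras $A\to\cH$ with $\Sq^1\mapsto t_1$ and $\Sq^2\mapsto t_2$.
\end{prop}

\begin{proof}
\emph{Step 1: the class $\kappa=t_1t_2+t_2t_1$ is non-zero.} An element of $E$ of bidegree $(3,2)$ is the sum of a word $[c]$, with $c\in C^1(G_3)$, and a combination of $[1_1|1_2]$ and $[1_2|1_1]$. The differentials of the last two words have length three. Suppose that the differential of such an element is $[1_1|x]+[x|1_1]$. The terms of length one show that $c$ is a homomorphism, and the terms of length two show that $c$ extends $x$. This contradicts Lemma \ref{lem:low}(i).

\emph{Step 2: $t_2^2=\lambda t_1t_2t_1$ for some $\lambda\in k$.} Represent the class in Lemma \ref{lem:low}(ii) by a cocycle $w$. That lemma says that $[x|x]+\delta[w]=\delta_0b$ for some $b$ of length two. So $[x|x]$ is cohomologous to $\delta_1b$. This is a cocycle of length three and bidegree $(4,4)$, so it has the form
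\[
[c_1|1_1|1_1]+[1_1|c_2|1_1]+[1_1|1_1|c_3],\qquad c_j\in C^1(G_2).
\]
It is killed by $\delta_0$, so each $c_j$ is a homomorphism, and hence a multiple of $x$. The claim follows because $t_1^2=0$.

\emph{Step 3: $\lambda=1$.} By Proposition \ref{prop:hopf}(iii), both $\psi(t_2^2)$ and $\psi(t_1t_2t_1)$ have component $\kappa\otimes t_1$ in $\cH^{3,3}\otimes\cH^{1,1}$. This is non-zero by Step 1, so $\lambda=1$.

Thus $t_1$ and $t_2$ satisfy the relations of $A$, and by Proposition \ref{prop:hopf}(iii) they have the right coproducts. We obtain a map of Hopf algebras $A\to\cH$. A non-zero element of least weight in its kernel would be primitive. But $\Sq^1$ and $Q_1$ map to the non-zero classes $t_1$ and $\kappa$.
\end{proof}

From now on we regard $A$ as a Hopf subalgebra of $\cH$.

\subsection{Proof of Theorem \ref{thm:detect}}\label{sec:proof}

\emph{The maps.} Let $E'\subseteq E$ be spanned by all elements of bidegree $(n,d)$ with $d<n$, together with those cocycles with $d=n$ whose class lies in $A$. This is a dg subalgebra. Sending the elements of the first kind to zero, and those of the second kind to their classes, gives a map of dg algebras $E'\to A$. It is a quasi-isomorphism by Proposition \ref{prop:hopf}(ii). So we have
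\[
A\xleftarrow{\ \simeq\ }E'\hookrightarrow E,
\]
and the two resulting maps $E'\to M$ agree. Using Lemma \ref{lem:koszul}, we define $\rho$ and $\brho$ to be the restriction maps
\[
\Ext_E(L,k)\longrightarrow\Ext_{E'}(L,k)\cong\Ext_A(L,k)
\]
for $L=k$ and $L=M$. By naturality they respect the products and the long exact sequences. Both $\sigma$ and $h_0$ are the class of \eqref{eq:M}, so $\rho(\sigma)=h_0$.

\smallskip
\emph{Change of rings.} For a right dg $E$-module $N$, put $T(N)=\Tor^E(N,M)$. Consider the module $W=k\ot_{E'}E$. Since $W\ot_EM\simeq k\ot_{E'}M$, we have
\[
T(W)=\bX^\vee,\qquad T(k)=H(R/\sigma)^\vee,
\]
and the projection $W\to W/W_+=k$ induces the dual of $\brho$. Hence there is an exact sequence
\begin{equation}\label{eq:key}
T(W_+)^{n,d}\longrightarrow T(W)^{n,d}\xrightarrow{\ \brho^\vee\ }T(k)^{n,d}\longrightarrow T(W_+)^{n,d+1}.
\end{equation}

\smallskip
\emph{The cohomology of $W_+$ lies in heights $\geqslant3$.} A connected Hopf algebra over a field is free as a module over any Hopf subalgebra \cite[Theorem 4.4]{MM65}. Choose cocycles representing a bihomogeneous basis of $\cH$ as a left $A$-module, and let $U$ be their span. Then $E'\otimes U\to E$ is a quasi-isomorphism of left $E'$-modules, so
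\begin{equation}\label{eq:HW}
H(W)\cong U\cong\cH/A_+\cH.
\end{equation}
By Proposition \ref{prop:hopf}, this vanishes when $d<n$, and also in bidegrees $(1,1)$ and $(2,2)$. Each remaining bidegree with $n\geqslant1$ has height $n+3(d-n)\geqslant3$.

\smallskip
\emph{Induction on the weight.} We show that $T(W_+)$ lies in heights $\geqslant1$ and that $T(k)$ lies in heights $\geqslant-2$. Suppose that this holds in weights less than $n$.

Filter $W_+$ by the submodules $W_{\geqslant m}$ of elements of weight at least $m$, for $m\geqslant1$. The ideal $E_+$ acts by zero on each quotient $W_m$, so
\[
T(W_m)=H(W_m)\otimes T(k).
\]
In weight $n$ only the terms with $m\leqslant n$ occur, and they involve $T(k)$ only in weights less than $n$. Therefore $T(W_+)$ lies in heights $\geqslant3-2=1$ in weight $n$.

Now let $(n,d)$ have height $\leqslant-3$. Then $T(W)^{n,d}=0$ by Lemma \ref{lem:flash}. Also $T(W_+)^{n,d+1}=0$, because $(n,d+1)$ has height $\leqslant0$. So $T(k)^{n,d}=0$ by \eqref{eq:key}. This completes the induction and proves (i).

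Finally, the source of the first map in \eqref{eq:key} lies in heights $\geqslant1$, and by Lemma \ref{lem:flash} its target lies in heights $\leqslant0$. So that map is zero and $\brho^\vee$ is injective, which proves (ii).\qed

\section{Applications of the detection map}\label{sec:applications}

\subsection{The periodic families}\label{sec:families}
Once $\brho$ is known to be surjective, we can conclude as in \cite[\S7.1]{Wan26}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:detect}(ii) there are classes $\alpha_i\in H_{12i,8i}(R/\sigma)$ and $\gamma_i\in H_{12i+3,8i+2}(R/\sigma)$ with $\brho(\alpha_i)=y^iq(1)$ and $\brho(\gamma_i)=y^iz$. Put
\[
u_{i0}=\partial\gamma_i,\qquad u_{ij}=u_{00}^ju_{i0}=\partial(u_{00}^j\gamma_i)\quad(j=1,2),\qquad s_{i+1}=\partial\alpha_{i+1}.
\]
These classes have the stated bidegrees. We have $\rho(u_{i0})=\partial(y^iz)=y^ih_1$, and hence $\rho(u_{i1})=y^ih_1^2$. Both are non-zero by \eqref{eq:X}. In particular $u_{00}$ is the only non-zero element of $H_1(G_2)$, namely the class of $\tau$.

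It remains to show that $\partial\xi\neq0$ when $\xi$ is $u_{00}^2\gamma_i$ or $\alpha_{i+1}$. In these two cases $\brho(\xi)$ is $y^ih_1^2z$ or $y^{i+1}q(1)$, which is non-zero by Lemma \ref{lem:flash}, and the degree of $\xi$ is a positive multiple of $4$. Suppose that $\partial\xi=0$. Then $\xi=q(\zeta)$ for some $\zeta\in H(R)$ of the same bidegree, and $\rho(\zeta)\neq0$. By Theorem \ref{thm:quillen} a power of $\sigma$ kills $\zeta$, so a power of $h_0$ kills $\rho(\zeta)$. But by \eqref{eq:X}, the $h_0$-power torsion of $X$ lies in degrees congruent to $1$ or $2$ modulo $8$. This is a contradiction.
\end{proof}

\subsection{The self-map}\label{sec:selfmap}
To recover the periodicity operator we need to know $\cH$ in one more bidegree. As a by-product we find the relative homology on the boundary of the vanishing range.

\begin{prop}\label{prop:edge}
The map $\brho$ is bijective in height $-2$. Thus for $d=\frac23(n-1)$, the group $H_d(G_n,G_{n-1})$ is $k$ if $n\equiv4,7\pmod{12}$, and is zero otherwise.
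\end{prop}

\begin{proof}
We claim that $\cH^{3,3}\subseteq A$. Take a cocycle of $E$ of bidegree $(3,3)$, and let $[c]$ be its part of length one. Then $c$ is a $2$-cocycle on $G_3$ whose restriction to $G_2$ is a coboundary. All involutions of $G_3$ are conjugate, so in the central extension defined by $c$ every lift of an involution is an involution. A Sylow $2$-subgroup of $G_3$ has the presentation $\langle f,g\mid f^2,g^2,(fg)^4\rangle$. Since $f$, $g$ and $(fg)^2$ are involutions, any lifts of $f$ and $g$ satisfy these relations. So the extension splits over the Sylow subgroup, and $c$ is a coboundary. We may therefore assume that $c=0$. Our cocycle is then a combination of $[1_1|x]$, $[x|1_1]$ and $[1_1|1_1|1_1]$, which proves the claim.

By \eqref{eq:HW}, $H(W_+)$ now lies in heights $\geqslant4$. The filtration in \S\ref{sec:proof} then shows that $T(W_+)$ lies in heights $\geqslant2$. So both outer terms of \eqref{eq:key} vanish when $(n,d)$ has height $-2$. The last assertion follows from Lemma \ref{lem:flash}.
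\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:selfmap}]
By Lemma \ref{lem:flash}, $\bX$ vanishes in weight $13$. So $H_{13,8}(R/\sigma)=0$ by Proposition \ref{prop:edge}. Applying $\Ext_E(M,-)$ to \eqref{eq:M} gives an exact sequence
\[
H_{13,9}(R/\sigma)\to\Ext_E(M,M)_{12,8}\to H_{12,8}(R/\sigma)\to H_{13,8}(R/\sigma)=0,
\]
so $\alpha_1$ lifts to a class $\varphi\in\Ext_E(M,M)_{12,8}$. The same sequence over $A$ shows that $\Ext_A(M,M)_{12,8}\cong\bX_{12,8}$, so $\varphi$ restricts to $y\otimes\mathrm{id}_M$. Precomposition with $\varphi$ is therefore an endomorphism $\varphi_*$ of $\Ext_E(M,k)=H(R/\sigma)$ with $\brho\circ\varphi_*=y\cdot\brho$. The images under $\brho$ of $\varphi_*^i(u_{00}^j\alpha_0)$ and $\varphi_*^i(u_{00}^j\gamma_0)$ are $y^ih_1^jq(1)$ and $y^ih_1^jz$, and these are non-zero for $j=0,1,2$.
\end{proof}

\section{Consequences for other rings and for $\Aut(F_n)$}\label{sec:other}

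Let $\Gamma_n$ be $\GL_n(\Z)$ or $\Aut(F_n)$. Define $R_\Gamma$, $E_\Gamma=(BR_\Gamma)^\vee$ and $\cH_\Gamma$ as in \S\ref{sec:background}. The homomorphisms $\Gamma_n\to G_n$ induce maps of dg algebras $R_\Gamma\to R$ and $E\to E_\Gamma$.

\begin{prop}\label{prop:other}
The homology $H(R_\Gamma/\sigma)$ lies in heights $\geqslant-2$, and the composite $H(R_\Gamma/\sigma)\to H(R/\sigma)\xrightarrow{\brho}\bX$ is surjective.
\end{prop}

\begin{proof}
We check that the inputs to \S\ref{sec:proof} hold for $\Gamma$.

Each $H_d(\Gamma_n)$ is finite-dimensional \cite{BS73,CV86}, and hence so is each $H_{n,d}(BR_\Gamma)$. By the K\"unneth theorem the natural map $\Omega BR_\Gamma\to(k\ot_{E_\Gamma}k)^\vee$ is then a quasi-isomorphism, so Lemma \ref{lem:koszul} holds for $\Gamma$.

The proof of Proposition \ref{prop:hopf}(i) and (ii) applies with vector spaces replaced by free abelian groups, or by free groups under free product. For $\GL_n(\Z)$ it uses Theorem \ref{thm:charney}. For $\Aut(F_n)$ it uses Hepworth's theorem that the corresponding poset of splittings $F_n=P*Q$ is $(n-3)$-connected \cite[\S\S3--4]{Hep20}. The construction is natural, so $\cH\to\cH_\Gamma$ is a map of Hopf algebras.

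Let $e_{12}\in\Gamma_2$ denote the elementary matrix, or a Nielsen transvection lifting it. The class $t_1$ maps to the generator of $\cH_\Gamma^{1,1}=H^0(\Gamma_1)$. If $\kappa$ mapped to zero, then Step 1 of Proposition \ref{prop:embed} would give a homomorphism $\Gamma_3\to k$ extending the pullback of $x$. This is impossible, since $x(e_{12})\neq0$ and $e_{12}$ is a commutator in $\Gamma_3$. So $A\to\cH_\Gamma$ is injective on primitives, and hence injective.

Finally, $\cH_\Gamma^{2,2}$ is the space of homomorphisms $\Gamma_2\to k$ which vanish on $\Gamma_1\times\Gamma_1$. The group $\Gamma_2$ is generated by $\Gamma_1\times\Gamma_1$ and the conjugates of $e_{12}$. So this space has dimension at most one, and is spanned by the image of $t_2$.

The argument of \S\ref{sec:proof} now applies to $E_\Gamma$ without change. The map $E\to E_\Gamma$ carries $E'$ into $E_\Gamma'$, compatibly with the maps to $A$. So the resulting surjection onto $\bX$ is the composite in the statement.
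\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:other}]
Proposition \ref{prop:other} gives (ii). Since $\bX_{12i,8i}\neq0$, it also gives (i) for $\Aut(F_n)$ and $\GL_n(\Z)$. For a ring $\Lambda$ with a homomorphism to $\F_2$, the maps $\GL_n(\Z)\to G_n$ factor through $\GL_n(\Lambda)$, compatibly with stabilisation. So the relative homology of the groups $\GL_n(\Lambda)$ also surjects onto $\bX$.
\end{proof}

\end{document}
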